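# Sharp well-posedness and optimal control of a nonstandard phase field system without viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Podio-Guidugli's model of phase segregation in its original form, without the two viscosity terms used in its analysis. On any smooth bounded domain in $\mathbb R^3$, the system is globally well posed if and only if the potential satisfies $f'(r)+(3-r)f''(r)\ge0$ wherever $f'(r)>0$. This condition admits nonconvex potentials. When it holds, weak solutions are unique, strong and separated from the pure phases, and the viscous solutions converge to them at a linear rate. When it fails, continuous solutions can cease to exist and weak solutions are not unique. We recover the Cahn–Hilliard equation as a limit within the well-posed regime. Finally, we solve the distributed control problem for the system without viscosity and derive first-order necessary optimality conditions.

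*Key words:* phase field systems, vanishing viscosity, nonconvex potentials, distributed optimal control.

## 1 Introduction

Let $\Omega\subset\mathbb R^3$ be a bounded connected open set with smooth boundary $\Gamma$. For $T>0$, put $Q=\Omega\times(0,T)$ and $\Sigma=\Gamma\times(0,T)$. We consider the system

$$(\varepsilon+2\rho)\mu_t+\mu\rho_t-\Delta\mu=u\quad\text{in }Q,\tag{1.1}$$
$$\delta\rho_t-\Delta\rho+f'(\rho)=\mu\quad\text{in }Q,\tag{1.2}$$
$$\partial_{\mathbf n}\rho=\partial_{\mathbf n}\mu=0\quad\text{on }\Sigma,\qquad \rho(0)=\rho_0,\quad\mu(0)=\mu_0\quad\text{in }\Omega.\tag{1.3}$$

Here $\rho\in(0,1)$ is an order parameter, $\mu>0$ is the chemical potential, and $u\ge0$ is a microenergy source. The derivative of the potential $f$ is singular at $0$ and $1$.

The model derived by Podio-Guidugli [16] is the case $\varepsilon=\delta=0$, which we call **(P)**. Colli, Gilardi, Podio-Guidugli and Sprekels introduced the viscosities $\varepsilon,\delta>0$ to make it tractable. They proved well-posedness of the regularized system in [7] and treated its distributed control in [8], where (P) is left open. In [9] they removed $\varepsilon$, and named the removal of both parameters as the final aim of their project. Later work on vanishing diffusion [5], nonconstant mobility [10] and boundary control [11] retains $\delta>0$.

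For $\delta=0$, equation (1.2) is a nonconvex elliptic constraint and gives no evident control of $\rho$ in time. The same difficulty arises for quasi-stationary phase field systems of Caginalp type, where existence has been obtained by compactness arguments [15, 17, 18]. For gradient flows of nonconvex energies, vanishing viscosity generally produces jumps [1].

We show that the well-posedness of (P) is decided by the condition

$$f'(r)+(3-r)f''(r)\ge0\quad\text{for every }r\in(0,1)\text{ with }f'(r)>0.\tag{C}$$

It is necessary and sufficient for global existence without jumps. It is also necessary and sufficient for uniqueness when jumps are allowed. It involves neither the domain nor the size of the data.

For example, consider the logarithmic potential

$$f(r)=r\log r+(1-r)\log(1-r)+\chi r(1-r)+cr,\qquad \chi>2,\quad c\ge0.\tag{1.4}$$

It is nonconvex, and $c$ is the chemical potential at which its two phases coexist. The function $f'+(3-r)f''$ has derivative $(3-r)f'''$. Its minimum is therefore attained at $r=1/2$, where it equals $c-5(\chi-2)$ and where $f'=c$. Hence

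$$\text{(P) with the potential (1.4) is well posed}\iff c\ge5(\chi-2).$$

(For $c=0$, test (C) just to the left of $1/2$.) Thus the symmetric double well gives an ill-posed problem, while wells of any depth are admissible if the coexistence potential is large enough.

Below, we explain the origin of (C). Section 2 states the main result and proves sufficiency, together with the limit $(\varepsilon,\delta)\to(0,0)$. Section 3 proves necessity. Section 4 shows that (P) tends to the Cahn–Hilliard system as $c\to\infty$. Section 5 treats the control problem.

### 1.1 Some structural background

The microentropy of the model is $-\rho\mu^2$. As in the Allen–Cahn case [6], it is useful to work with its square root. Put

$$a=(\rho+\varepsilon/2)^{-1/2},\qquad z=\mu/a.$$

Then (1.1) becomes $2z_t=a(\Delta(az)+u)$, that is,

$$2z_t-\operatorname{div}(a^2\nabla z)=bz+au,\qquad b:=a\Delta a=-\tfrac12a^4\Delta\rho+\tfrac34a^6|\nabla\rho|^2.\tag{1.5}$$

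No time derivative of $\rho$ occurs here. For $\varepsilon=\delta=0$, it remains to recover $\rho$ from

$$z=Z(\rho):=\sqrt\rho\,\bigl(-\Delta\rho+f'(\rho)\bigr).$$

The derivative of this map is

$$DZ(\rho)=\sqrt\rho\,L_\rho,\qquad L_\rho:=-\Delta+f''(\rho)+\frac{\mu}{2\rho},\qquad \mu=-\Delta\rho+f'(\rho).$$

For every constant $\ell$, a direct calculation gives

$$L_\rho(3\ell-\rho)=f'(\rho)+(3\ell-\rho)f''(\rho)+\frac{3\mu(\ell-\rho)}{2\rho}.\tag{1.6}$$

Under (C), the function $3-\rho$ is thus a positive strict supersolution for $L_\rho$. The nonlinear counterpart is that (1.2) becomes monotone after division by $3-\rho$. This adapts the device of Brezis and Oswald [3] for sublinear equations.

Conversely, the last term of (1.6) is negligible if $\mu$ concentrates where $\rho$ is close to $\ell$. We arrange this with many small inclusions of critical capacity, in the spirit of Cioranescu and Murat [4]. Spatially constant states would detect only the weaker condition $f'+2rf''\ge0$.

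## 2 Problem statement and well-posedness

We write $H=L^2(\Omega)$, $V=H^1(\Omega)$, $W=\{v\in H^2(\Omega):\partial_{\mathbf n}v=0\}$, and

$$X=H^1(0,T;H)\cap C^0([0,T];V)\cap L^2(0,T;W).$$

The norm of $L^p(\Omega)$ is $\|\cdot\|_p$. We use the embeddings $W\subset C^0(\overline\Omega)\cap W^{1,6}(\Omega)$, $V\subset L^6(\Omega)$ and $L^\infty(0,T;H)\cap L^2(0,T;V)\subset L^{10/3}(Q)$. All equations carry homogeneous Neumann conditions.

Our assumptions are the following.

**(A1)** $f=f_1+f_2\in C^3(0,1)$, with $f_1\in C^2(0,1)$ convex, $f_2\in C^2[0,1]$, $f_1'(0+)=-\infty$ and $f_1'(1-)=+\infty$.

**(A2)** $\rho_0\in W$, $0<\rho_0<1$ on $\overline\Omega$, $\mu_0\in V\cap L^\infty(\Omega)$, $\inf\mu_0>0$, and $-\Delta\rho_0+f'(\rho_0)=\mu_0$.

**(A3)** $u\in L^\infty(Q)$ and $u\ge0$.

The identity in (A2) is just the constraint of (P) at $t=0$. We say that the data have *size at most $R$* if

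$$\|\mu_0\|_V+\|\mu_0\|_\infty+\|1/\mu_0\|_\infty+\|u\|_{L^\infty(Q)}\le R.$$

In this section, constants depend only on $\Omega,f,T,R$. We fix $K_0\ge0$ with $f''\ge-K_0$.

For $\varepsilon,\delta>0$, we use [8, Thm. 2.1]. It states that (1.1)–(1.3) has a unique solution with

$$\rho\in W^{1,\infty}(0,T;H)\cap H^1(0,T;V)\cap L^\infty(0,T;W),\qquad 0\le\mu\in X\cap L^\infty(Q),$$

and that $\rho$ ranges in a compact subset of $(0,1)$. We call it the *viscous solution*.

A *weak solution* of (P) is a pair

$$\rho\in L^\infty(0,T;W),\qquad \mu\in L^\infty(0,T;H)\cap L^2(0,T;V)$$

with the following properties. Almost everywhere, $0<\rho<1$, $\mu\ge0$ and $-\Delta\rho+f'(\rho)=\mu$. The function $z=\sqrt\rho\,\mu$ belongs to $H^1(0,T;V^*)$, satisfies $z(0)=\sqrt{\rho_0}\,\mu_0$, and

$$2\langle z_t,v\rangle+\int_\Omega\nabla\mu\cdot\nabla\frac v{\sqrt\rho}=\int_\Omega\frac{uv}{\sqrt\rho}\qquad\text{for all }v\in V,\text{ a.e. in }(0,T).\tag{2.1}$$

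The elliptic equation keeps $\rho$ away from zero (Step 1 of Proposition 2.4). Hence (2.1) is meaningful, and it is equivalent to the weak form of (1.5).

This definition allows $\rho$ to jump in time. We call a weak solution *continuous* if $\rho\in C^0([0,T];H)$ and $\rho(0)=\rho_0$.

**Theorem 2.1** *Assume* (A1). *Then the following statements are equivalent.*

(a) *Condition* (C) *holds.*

(b) *For every $T>0$ and all data satisfying* (A2), *problem* (P) *with $u=0$ has a continuous solution.*

(c) *For every $T>0$ and all data satisfying* (A2), *problem* (P) *with $u=0$ has at most one weak solution.*

This follows from Theorem 3.1 and the next result.

**Theorem 2.2** *Assume* (A1)–(A3) *and* (C), *and let the data have size at most $R$.*

(i) *Problem* (P) *has exactly one weak solution. It satisfies* (1.1)–(1.3) *almost everywhere, and*

$$0<\rho_*\le\rho\le\rho^*<1,\qquad 0<\mu_*\le\mu\le\mu^*,\qquad \|\rho\|_{H^1(0,T;W)}+\|\mu\|_X\le K.\tag{2.2}$$

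(ii) *The solutions for two sets of data satisfy*

$$\|\rho_1-\rho_2\|_{C^0([0,T];W)}+\|\mu_1-\mu_2\|_{C^0([0,T];H)\cap L^2(0,T;V)}\le K\bigl(\|z_1(0)-z_2(0)\|_H+\|u_1-u_2\|_{L^2(Q)}\bigr).\tag{2.3}$$

(iii) *There is $\varepsilon_0>0$ such that, for $0<\varepsilon\le\varepsilon_0$ and $0<\delta\le1$, the viscous solution with the same data satisfies*

$$\|\rho^{\varepsilon,\delta}-\rho\|_{L^2(0,T;W)}+\|\mu^{\varepsilon,\delta}-\mu\|_{L^2(0,T;V)}+\|\rho^{\varepsilon,\delta}-\rho\|^2_{C^0([0,T];W)}\le K(\varepsilon+\delta).\tag{2.4}$$

**Remarks:** 1. Suppose that $\rho\in W$ maps $\overline\Omega$ into $(0,1)$ and that $-\Delta\rho+f'(\rho)=\mu$. Then

$$f'(\min\rho)\ge\inf\mu,\qquad f'(\max\rho)\le\sup\mu.\tag{2.5}$$

Indeed, if the first inequality failed, testing by $(k-\rho)^+$ with $k$ slightly above $\min\rho$ would give a contradiction. The second is symmetric. In particular, $R$ controls $\|\Delta\rho_0\|_\infty$ and the distance of $\rho_0$ from $0$ and $1$.

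2. Let $r_-$ and $r_+$ be the smallest and largest zeros of $f'$. Condition (C) says that $f'(r)/(3-r)$ is nondecreasing wherever it is positive. It therefore implies $\{f'>0\}=(r_+,1)$.

### 2.1 Estimates independent of the viscosities

We first record two classical linear facts (cf. [14, Ch. III]).

**Lemma 2.3** *Let $A$ be measurable, with $0<A_0\le A\le A_1$ in $Q$.*

(i) *Let $0\le h\in L^3(Q)$. If $0\le w\in H^1(0,T;V^*)\cap L^2(0,T;V)$ satisfies $2w_t-\operatorname{div}(A\nabla w)\le hw$ weakly, then $\|w\|_{L^\infty(Q)}\le C\|w(0)\|_\infty$. The constant depends on $A$ and $h$ only through $A_0$ and $\|h\|_{L^3(Q)}$.*

(ii) *Let $\nabla A\in L^\infty(Q)$. Let $\mathcal K(t):V\to H$ be a measurable family of linear operators whose norms lie in $L^2(0,T)$. For $G\in L^2(Q)$ and $w_0\in V$, the problem*

$$2w_t-\operatorname{div}(A\nabla w)=\mathcal Kw+G,\qquad w(0)=w_0,$$

*has a unique weak solution. It belongs to $X$, with a bound in terms of the indicated quantities.*

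*Proof.* (i) Test by $w$ and use $\int hw^2\le\|h\|_3\|w\|_2\|w\|_6$. Gronwall's lemma bounds $w$ in $L^{10/3}(Q)$. For $k\ge2$, testing by $w\min(w,n)^{k-2}$ and letting $n\to\infty$ gives

$$\|w\|_{L^{5k/3}(Q)}\le(Ck)^{1/k}\max\bigl\{\|w\|_{L^{3k/2}(Q)},\|w(0)\|_\infty\bigr\}.$$

Iterate with $k=2(10/9)^j$.

(ii) Use a Galerkin scheme with the Neumann eigenfunctions, test by $w-\Delta w$, and apply Gronwall's lemma. Uniqueness follows on testing by $w$. ∎

The next proposition does not require (C). We set $\rho_*=r_+$ if (C) holds, and $\rho_*=r_-$ otherwise.

**Proposition 2.4** *Assume* (A1)–(A3). *Every weak solution of* (P), *and every viscous solution with $\varepsilon,\delta\le1$, satisfies*

$$\rho_*\le\rho\le\rho^*<1,\qquad 0<z_*\le z\le z^*,\qquad \|\nabla\rho\|_{L^\infty(Q)}+\|z\|_X\le K_1.\tag{2.6}$$

*Weak solutions also satisfy $\|\Delta\rho\|_{L^\infty(Q)}\le K_1$.*

*Proof.* **Step 1: The entropy estimate.** Test (1.2) by $-(r_--\rho)^+$. Since $\mu\ge0$ and $f'<0$ on $(0,r_-)$, we obtain $\rho\ge r_-$. Thus $a$ lies between two positive constants. Testing (1.5) by $z$ gives

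$$\frac d{dt}\|z\|_H^2+\|\nabla\mu\|_H^2=\int_\Omega u\mu.$$

Hence $\mu$ is bounded in $L^{10/3}(Q)$.

**Step 2: The coefficient $b$.** The function $\beta(r)=f'(r)+K_0(r-r_-)$ is nonnegative and nondecreasing on $[r_-,1)$. Test (1.2) by $\min(\beta(\rho),n)^2$ and let $n\to\infty$. This bounds $\beta(\rho)$, and so $f'(\rho)$, in $L^3(Q)$.

Now $w=\rho-\rho_0$ solves

$$\delta w_t-\Delta w+w=G:=\mu-f'(\rho)+\rho+\Delta\rho_0-\rho_0,\tag{2.7}$$

with $w(0)=0$ if $\delta>0$. The operator $1-\Delta$ has maximal $L^3$ regularity on the half-line [12]. Rescaling time by $\delta$ therefore gives

$$\|w\|_{L^3(0,T;W^{2,3}(\Omega))}\le C\|G\|_{L^3(Q)},$$

with $C$ independent of $\delta$. For $\delta=0$, this is elliptic regularity. Since $\|\nabla\rho\|_6^2\le C\|\rho\|_\infty\|\rho\|_{W^{2,3}(\Omega)}$, the coefficient $b$ is bounded in $L^3(Q)$.

**Step 3: Upper bounds.** Lemma 2.3(i), applied to $z+1$ with $h=|b|+au$, gives $z\le z^*$. So $\mu$ is bounded. Choose $\rho^*\in(\max\rho_0,1)$ such that $f'$ exceeds this bound on $[\rho^*,1)$. Testing (1.2) by $(\rho-\rho^*)^+$ gives $\rho\le\rho^*$.

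The right-hand side of (2.7) is now bounded in $L^\infty(Q)$. For $\delta=0$, this bounds $\Delta\rho$ and $\nabla\rho$. For $\delta>0$, the bound on $\nabla\rho$ follows from Duhamel's formula in rescaled time and the heat semigroup estimate

$$\|e^{s(\Delta-1)}v\|_{W^{1,\infty}(\Omega)}\le C(1+s^{-7/8})e^{-s}\|v\|_4.$$

Lemma 2.3(ii), with right-hand side $bz+au$, then bounds $z$ in $X$.

**Step 4: Lower bounds.** For $\eta>0$, the function $w=1/(z+\eta)$ satisfies

$$2w_t-\operatorname{div}(a^2\nabla w)=-w^2(bz+au)-2a^2w^3|\nabla z|^2\le|b|w.$$

Apply Lemma 2.3(i) and let $\eta\to0$ to obtain $z\ge z_*$.

Finally, assume (C). For $\delta=0$, Remarks 1 and 2 give $\rho>r_+$. They also give $\rho_0>r_+$. For $\delta>0$, comparison with the constant subsolution $r_+$ of (1.2) then yields $\rho\ge r_+$. ∎

### 2.2 Monotonicity of the microforce balance

From now on, $\varepsilon_0:=1-\rho^*$.

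**Lemma 2.5** *Assume* (C). *Let $0\le\varepsilon\le\varepsilon_0$, $\delta\ge0$ and $z_*\le z\le z^*$, and put*

$$N(\rho)=\delta\rho_t-\Delta\rho+f'(\rho)-z(\rho+\varepsilon/2)^{-1/2}.$$

*Let $\rho_1,\rho_2\in L^2(0,T;W)$ satisfy $\rho_*\le\rho_i\le\rho^*$ and $|\nabla\rho_i|\le K_1$. If $\delta>0$, assume also that $\rho_i\in H^1(0,T;H)$ and $\rho_1(0)=\rho_2(0)$. If $N(\rho_1)=0$ and $N(\rho_2)=G$, then*

$$\|\rho_2-\rho_1\|_{L^2(0,t;W)}\le K_2\|G\|_{L^2(0,t;H)}\qquad\text{for all }t\in[0,T].$$

*For $\delta=0$, the corresponding estimate holds at almost every fixed time.*

*Proof.* Put $\sigma_i=3-\rho_i$ and $y_i=-\log\sigma_i$. Then

$$\frac{N(\rho_i)}{\sigma_i}=\delta y_{i,t}-\Delta y_i+|\nabla y_i|^2+g(\rho_i)-\frac z{k(\rho_i)},$$

where $g(r)=f'(r)/(3-r)$ and $k(r)=(3-r)\sqrt{r+\varepsilon/2}$. On $[\rho_*,\rho^*]$, the function $g$ is nondecreasing by (C). Moreover,

$$k'(r)=\frac{3-3r-\varepsilon}{2\sqrt{r+\varepsilon/2}}$$

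is bounded below there by a positive constant. Hence $e=y_2-y_1$ solves

$$\delta e_t-\Delta e+B\cdot\nabla e+\alpha e=G/\sigma_2,\tag{2.8}$$

where $B=-\nabla\log(\sigma_1\sigma_2)$ is bounded and $0<\alpha_0\le\alpha\le C$.

If $\delta=0$, test (2.8) by $\sigma_1\sigma_2e$. The drift term cancels, and we get $\|e(t)\|_H\le C\|G(t)\|_H$.

If $\delta>0$, put $M=1+\|B\|_{L^\infty(Q)}^2$. Let $e_1$ solve (2.8) with $\alpha+M$ in place of $\alpha$, and $e_1(0)=0$. Testing by $e_1$ and then by $-\Delta e_1$ gives

$$\|e_1\|_{L^2(0,t;W)}\le C\|G\|_{L^2(0,t;H)}.$$

The remainder $e-e_1$ solves (2.8) with right-hand side $Me_1$ and zero initial value. By the maximum principle, $|e-e_1|\le m$, where

$$\delta m'+\alpha_0m=M\|e_1(t)\|_\infty,\qquad m(0)=0.$$

Multiplication by $m$ gives $\alpha_0\|m\|_{L^2(0,t)}\le M\|e_1\|_{L^2(0,t;L^\infty(\Omega))}$. Therefore $\|e\|_{L^2(0,t;H)}\le C\|G\|_{L^2(0,t;H)}$, uniformly in $\delta$.

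In both cases, $\xi=\rho_2-\rho_1$ satisfies $|\xi|\le3|e|$ and $|\delta\xi_t-\Delta\xi|\le|G|+C|\xi|$. Testing by $-\Delta\xi$ completes the proof. ∎

### 2.3 Stability and passage to the limit

*Proof of Theorem 2.2.* In Steps 1 and 2, a "solution" is either a weak solution of (P) or a viscous solution with $\varepsilon\le\varepsilon_0$ and $\delta\le1$.

**Step 1: Regularity in time.** Extend a solution to $t<0$ by $\rho=\rho_0$ and $z=z(0)$. By the identity in (A2), the equation $N(\rho)=0$ also holds for $t<0$. Apply Lemma 2.5 to $\rho$ and $\rho(\cdot-h)$. Since $z_t$ is bounded in $L^2(Q)$,

$$\|\rho-\rho(\cdot-h)\|_{L^2(0,T;W)}\le C\|z-z(\cdot-h)\|_{L^2(Q)}\le Ch.$$

So the extension is bounded in $H^1(-1,T;W)$. In particular, $\rho(0)=\rho_0$ even for a weak solution. Together with (2.6) and $\mu=az$, this proves (2.2) for all solutions. Weak solutions thus satisfy (1.1)–(1.3) almost everywhere.

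**Step 2: Comparison of two solutions.** Consider solutions with parameters $(\varepsilon_i,\delta_i)$ and sources $u_i$, $i=1,2$. Unless both solve (P), assume that their initial data agree. Put $\xi=\rho_1-\rho_2$, $\zeta=z_1-z_2$ and

$$D=|\varepsilon_1-\varepsilon_2|+|\delta_1-\delta_2|+\|u_1-u_2\|_{L^2(Q)}+\|\zeta(0)\|_H.$$

Apply Lemma 2.5 with $(\varepsilon,\delta,z)=(\varepsilon_1,\delta_1,z_1)$. In this case,

$$G=(\delta_1-\delta_2)\rho_{2,t}+z_2(\rho_2+\varepsilon_2/2)^{-1/2}-z_1(\rho_2+\varepsilon_1/2)^{-1/2}.$$

By Step 1,

$$\|\xi\|_{L^2(0,t;W)}\le C\bigl(D+\|\zeta\|_{L^2(0,t;H)}\bigr).\tag{2.9}$$

The difference of the equations (1.5) is

$$2\zeta_t-\operatorname{div}(a_1^2\nabla\zeta)=b_1\zeta+\operatorname{div}\bigl((a_1^2-a_2^2)\nabla z_2\bigr)+(b_1-b_2)z_2+a_1u_1-a_2u_2.$$

The bounds already proved give $\|b_1\|_H+\|z_2\|_V+\|z_2\|_\infty\le C$ and

$$\|a_1-a_2\|_\infty+\|b_1-b_2\|_H\le C\bigl(\|\xi\|_W+|\varepsilon_1-\varepsilon_2|\bigr).$$

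Test by $\zeta$, using $\int|b_1|\zeta^2\le C\|\zeta\|_H^{1/2}\|\zeta\|_V^{3/2}$. Young's inequality, (2.9) and Gronwall's lemma yield

$$\|\zeta\|_{C^0([0,T];H)\cap L^2(0,T;V)}+\|\xi\|_{L^2(0,T;W)}+\|\mu_1-\mu_2\|_{L^2(0,T;V)}\le CD.\tag{2.10}$$

If both pairs solve (P), Lemma 2.5 also gives $\|\xi(t)\|_W\le C\|\zeta(t)\|_H$. This proves (2.3) and uniqueness.

**Step 3: Passage to the limit.** By (2.10), the viscous solutions form a Cauchy family as $(\varepsilon,\delta)\to(0,0)$. For equal initial data, we also have

$$\|\xi\|_{C^0([0,T];W)}^2\le2\|\xi\|_{L^2(0,T;W)}\|\xi_t\|_{L^2(0,T;W)}\le CD.$$

Thus $\rho^{\varepsilon,\delta}$ converges uniformly and $\mu^{\varepsilon,\delta}$ converges in $L^2(0,T;V)$. Their time derivatives and Laplacians converge weakly in $L^2(Q)$, by (2.2). The limit solves (P), and the last two estimates give (2.4). ∎

## 3 Necessity of the structural condition

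**Theorem 3.1** *Assume* (A1), *and suppose that* (C) *fails.*

(i) *There is a pair $(\hat\rho,\hat\mu)$ satisfying* (A2), *with $\hat\rho\in C^\infty(\overline\Omega)$, that has the following property. For all $T,R>0$ there is $\theta_0>0$ such that* (P) *has no continuous solution on $[0,T]$ whenever the data have size at most $R$ and $\|\rho_0-\hat\rho\|_W\le\theta_0$.*

(ii) *There are $T>0$ and data satisfying* (A2) *for which* (P), *with $u=0$, has infinitely many weak solutions. They can be chosen continuous near $t=0$.*

### 3.1 Construction of a critical state

**Proposition 3.2** *Suppose that* (C) *fails. Then there is a smooth $\hat\rho:\overline\Omega\to(0,1)$, constant near $\Gamma$, such that $\hat\mu=-\Delta\hat\rho+f'(\hat\rho)>0$ on $\overline\Omega$ and the first eigenvalue of $L_{\hat\rho}$ is zero. Its positive eigenfunction $\varphi$ satisfies*

$$\kappa:=\int_\Omega\hat\mu\,\Delta\frac\varphi{\hat\rho}>0,\qquad \nu:=\int_\Omega\Bigl(f'''(\hat\rho)-\frac{3\hat\mu}{4\hat\rho^2}\Bigr)\varphi^3<0.\tag{3.1}$$

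*Proof.* **Step 1: Choice of two levels.** Let (C) fail at $r_0$. Choose $\ell_0\in(r_0,1)$ so close to $1$ that $f'(\ell_0)>0$ and that

$$\Theta(s):=f'(s)+(3\ell_0-s)f''(s)$$

is negative at $r_0$. Let $r_1$ be the largest zero of $f'$ below $r_0$.

The quotient $f'(s)/(3\ell_0-s)$ vanishes at $r_1$ and is positive on $(r_1,r_0]$. Its derivative has the sign of $\Theta$, so $\Theta$ is positive somewhere in $(r_1,r_0)$. Let $r$ be the largest zero of $\Theta$ in this interval. Then $(3\ell_0-r)f'''(r)=\Theta'(r)\le0$, and hence

$$m:=f'(r)>0,\qquad f'''(r)\le0.\tag{3.2}$$

The function

$$\gamma(\ell)=f''(r)+\frac m{3\ell-r}$$

is strictly decreasing and vanishes at $\ell_0$.

Fix $d>0$ such that $[\ell_0-2d,\ell_0+2d]$ lies in $(r,1)\cap\{f'>0\}$. Put $I=[\ell_0-d,\ell_0+d]$ and $M=1+\max_{[r,\ell_0+2d]}|f'|$.

**Step 2: The inclusions.** For small $\eta>0$, choose a smooth $\omega:[0,1]\to[-(1-\eta)m,M]$ that vanishes near $1$ and satisfies

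$$\omega=M\text{ on }[0,\eta],\qquad \omega=-(1-\eta)m\text{ on }[2\eta,1-\eta],\qquad \omega\le0\text{ on }[2\eta,1].$$

For $0<|y|\le1$, define

$$P(y)=\int_{|y|}^1\frac1{s^2}\Bigl(-\int_s^1\omega(\sigma)\sigma^2\,d\sigma\Bigr)ds,$$

and extend $P$ by zero. For small $\eta$, the expression in parentheses lies in $[0,m/3]$ and is positive for $s\in[0,2\eta]$. Thus $0\le P\le m/(3|y|)$ and $P(y)\to\infty$ as $y\to0$. Moreover, $-\Delta P=\omega(|y|)$ for $0<|y|<1$.

By Vitali's theorem, there are finitely many disjoint closed balls $\overline B(x_i,R_i)\subset\Omega$, with $R_i\le\eta^2$, that cover $\Omega$ up to measure $\eta$. Put

$$v(x)=r+\sum_iR_i^2\,P\Bigl(\frac{x-x_i}{R_i}\Bigr).$$

Outside the cores $B(x_i,\eta R_i)$, we have $r\le v\le r+m\eta^3$.

Fix a smooth, concave, nondecreasing $\Phi$ with $\Phi(s)=s$ for $s\le-1$ and $\Phi(s)=0$ for $s\ge1$. For $\ell\in I$ and $0<\tau<d$, set

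$$\rho=\ell+\tau\,\Phi\Bigl(\frac{v-\ell}\tau\Bigr).$$

This function equals $\ell$ near each $x_i$ and $r$ near $\Gamma$. It is smooth, and $r\le\rho\le\ell$. Its chemical potential is $\mu=\mu_1+\mu_2$, where

$$\mu_1=f'(\rho)-\Phi'\Delta v,\qquad \mu_2=-\tau^{-1}\Phi''|\nabla v|^2\ge0.$$

For small $\eta$, we have $\mu_1>0$ everywhere:

- Outside the cores, $\rho=v$ and $\mu_1\ge m-C\eta^3-(1-\eta)m>0$.
- In a core, where $v\le\ell-\tau$, we have $\mu_1=f'(\rho)+M\ge1$.
- In the rest of a core, $\rho\in[\ell-\tau,\ell]$, so $\mu_1\ge f'(\rho)>0$.

Furthermore, $\mu_1\le2M$. Outside a set of measure $O(\eta)$, both $\mu_1$ and $\rho-r$ are $O(\eta)$. So $\mu_1\to0$ and $\rho\to r$ in $H$ as $\eta\to0$, uniformly in $\ell$ and $\tau$. Since $\int\mu=\int f'(\rho)$, it follows that $\int\mu_2\to m|\Omega|$.

Now fix $\eta$. The function $\mu_2$ is supported in the layer $\{|v-\ell|\le\tau\}$. This layer has measure at most $C_\eta\tau$, because $v$ is radial with nonzero radial derivative in each core. On the layer, $0\le\ell-\rho\le\tau$. Consequently,

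$$\|\mu_2(\ell-\rho)\|_H\le C_\eta\tau^{1/2},\qquad \|\mu_2\|_H\ge C_\eta^{-1}\tau^{-1/2},\qquad \|\nabla\rho\|_\infty\le C_\eta.$$

We may therefore choose $\tau=\tau(\eta)$ such that, uniformly for $\ell\in I$ as $\eta\to0$,

$$\rho\to r\ \text{ and }\ \mu(\ell-\rho)\to0\ \text{ in }H,\qquad \|\mu\|_H\ge\eta^{-1}+\|\nabla\rho\|_\infty.\tag{3.3}$$

**Step 3: The first eigenvalue.** The function $\psi=3\ell-\rho$ takes values in $[2r,3]$. By (1.6) and (3.3),

$$Y:=\frac{L_\rho\psi}{\psi}\to\gamma(\ell)\quad\text{in }H,\text{ uniformly for }\ell\in I.$$

Writing test functions as $\psi w$, we see that the first eigenvalue of $L_\rho$ is

$$\lambda=\min_{0\ne w\in V}\frac{\int\psi^2(|\nabla w|^2+Yw^2)}{\int\psi^2w^2}.$$

Since $|\int\psi^2(Y-\gamma)w^2|\le C\|Y-\gamma\|_H\|w\|_V^2$, we have $\lambda\to\gamma(\ell)$ uniformly on $I$.

Write the positive eigenfunction as $\varphi=\psi w$, where $w$ has mean value one. Then

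$$-\operatorname{div}(\psi^2\nabla w)=(\lambda-Y)\psi^2w.$$

The energy estimate and Stampacchia's $L^\infty$ estimate involve only the upper and lower bounds of $\psi$. They give

$$\|w-1\|_\infty+\|\nabla w\|_H\le C\|\lambda-Y\|_H\|w\|_\infty.$$

Hence, uniformly on $I$,

$$\|w-1\|_\infty+\|\nabla w\|_H\to0.\tag{3.4}$$

For fixed small $\eta$, the eigenvalue is continuous in $\ell$ and has opposite signs at the endpoints of $I$. We choose $\ell=\ell(\eta)$ so that $\lambda=0$.

**Step 4: The two signs.** By (3.2)–(3.4), we have $\int f'''(\rho)\varphi^3\le o(1)$. On the other hand, $\varphi\ge r$ for small $\eta$, and $\int\mu\to m|\Omega|$. So $\int\mu\varphi^3/\rho^2$ stays above a positive constant, and $\nu<0$ for small $\eta$.

Next, we use $\Delta\varphi=(f''(\rho)+\mu/(2\rho))\varphi$, $\Delta\rho=f'(\rho)-\mu$ and $\nabla\varphi=\psi\nabla w-w\nabla\rho$. They give

$$\Delta\frac\varphi\rho=\varphi\Bigl(\frac{3\mu}{2\rho^2}+\frac{f''(\rho)}\rho-\frac{f'(\rho)}{\rho^2}\Bigr)+2\Bigl(\frac\varphi{\rho^3}+\frac w{\rho^2}\Bigr)|\nabla\rho|^2-\frac{2\psi}{\rho^2}\nabla w\cdot\nabla\rho.$$

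Therefore

$$\kappa\ge r\|\mu\|_H^2-C\|\mu\|_H-C\|\mu\|_H\|\nabla\rho\|_\infty\|\nabla w\|_H\ge(r-o(1))\|\mu\|_H^2,$$

by (3.3) and (3.4). Any sufficiently small $\eta$ yields the required state. ∎

### 3.2 Breakdown and nonuniqueness

The inequality $\nu<0$ says that $Z$ has a fold at $\hat\rho$, in the sense of Ambrosetti and Prodi [2]. The inequality $\kappa>0$ says that diffusion drives $z$ out of the local range of $Z$.

*Proof of Theorem 3.1.* **Step 1: The fold.** Normalize $\|\varphi\|_H=1$. Put $\hat z=Z(\hat\rho)$ and

$$\Lambda(\zeta)=\int_\Omega\frac{\varphi\,\zeta}{\sqrt{\hat\rho}}.$$

Near $\hat\rho$, the map $Z:W\to H$ is of class $C^2$. Its derivative at $\hat\rho$ has kernel $\mathbb R\varphi$ and range $\ker\Lambda$. Differentiate the identity $-\Delta\rho+f'(\rho)=Z(\rho)\rho^{-1/2}$ twice in the direction $\varphi$. The result is

$$\Lambda\bigl(D^2Z(\hat\rho)[\varphi,\varphi]\bigr)=\nu.$$

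Let $\xi=s\varphi+\xi^\perp$ be small in $W$, with $\xi^\perp$ orthogonal to $\varphi$ in $H$, and let $\zeta=Z(\hat\rho+\xi)-\hat z$. Taylor's formula gives

$$\|\xi^\perp\|_W\le C(\|\zeta\|_H+\|\xi\|_W^2),\qquad \Lambda(\zeta)=\tfrac\nu2s^2+O(\|\xi\|_W\|\xi^\perp\|_W)+o(\|\xi\|_W^2).$$

Since $\nu<0$, there are $c_0,d_0>0$ such that

$$\Lambda(\zeta)+c_0\|\xi\|_W^2\le C\|\zeta\|_H^2\qquad\text{whenever }\|\xi\|_W\le d_0.\tag{3.5}$$

**Step 2: Proof of (i).** Let $(\rho,\mu)$ be a continuous solution, with $\theta=\|\rho_0-\hat\rho\|_W$ small. By Proposition 2.4 and the equation $\Delta\rho=f'(\rho)-z/\sqrt\rho$, we have $\rho\in C^0([0,T];W)$. Put $\xi=\rho-\hat\rho$ and $\zeta=z-\hat z$. Then

$$2\zeta_t-\operatorname{div}(a^2\nabla\zeta)=\operatorname{div}(a^2\nabla\hat z)+bz+au.$$

The right-hand side is bounded in $L^\infty(0,T;H)$, again by Proposition 2.4. Testing by $\zeta$ gives $\|\zeta(t)\|_H\le C(\theta+t)$.

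As long as $\|\xi\|_W\le d_0$, inequality (3.5) implies $\|\xi(t)\|_W^2\le C(\theta+t)$. By continuity, both bounds on $\xi$ persist while $\theta+t$ is small. In this range, (3.5) yields

$$\Lambda(\zeta(t))\le C(\theta+t)^2.$$

Now take $v=\varphi/\sqrt{\hat\rho}$ in (2.1). Since $u\ge0$,

$$2\frac d{dt}\Lambda(\zeta)\ge\int_\Omega\mu\,\Delta\frac\varphi{\sqrt{\rho\hat\rho}}\ge\kappa-C\bigl(\|\xi\|_W+\|\zeta\|_H\bigr)\ge\frac\kappa2$$

for small $\theta+t$. We conclude that

$$\frac{\kappa t}4-C\theta\le C(\theta+t)^2.$$

Fix $t>0$ sufficiently small. Then this inequality is false for all sufficiently small $\theta$, which proves (i).

**Step 3: Two branches.** Since $\Lambda(\hat z)>0$, the map

$$(\rho,\vartheta)\mapsto\Bigl(Z(\rho)-(1+\vartheta)\hat z,\ \int_\Omega(\rho-\hat\rho)\varphi\Bigr)$$

is a local $C^2$ diffeomorphism from $W\times\mathbb R$ to $H\times\mathbb R$ at $(\hat\rho,0)$. Let $(\rho^s,\vartheta(s))$ be the preimage of $(0,s)$. Differentiation gives

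$$\vartheta'(0)=0,\qquad \vartheta''(0)=\nu/\Lambda(\hat z)<0.$$

So there are arbitrarily small $s_-<0<s_+$ with $\vartheta(s_-)=\vartheta(s_+)$ and $\vartheta'(s_\pm)\ne0$. Put $z_0=(1+\vartheta(s_\pm))\hat z$.

If $DZ(\rho^{s_\pm})\xi=0$, then $(\xi,0)$ is tangent to the curve, and so $\xi=0$. These derivatives are Fredholm of index zero, hence invertible. Thus $Z$ has two Lipschitz local inverses $\mathcal R_\pm$ on a closed ball $\mathcal B\subset H$ centered at $z_0$, with $\mathcal R_\pm(z_0)=\rho^{s_\pm}$. Shrinking $\mathcal B$, we may assume that their ranges are disjoint and consist of functions with values in a fixed compact subset of $(0,1)$.

**Step 4: Proof of (ii).** Fix a step function $j:[0,T]\to\{+,-\}$, with $T\le1$. For $\tilde z\in C^0([0,T];\mathcal B)$, put $\rho(t)=\mathcal R_{j(t)}(\tilde z(t))$. Solve the linear equation (1.5) weakly, with $\varepsilon=0$, $u=0$ and $z(0)=z_0$. Since $b$ is bounded in $L^\infty(0,T;H)$, the solution exists, is unique and is nonnegative.

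Testing by $z-z_0$ gives

$$\|z-z_0\|_{C^0([0,T];H)}+\|z\|_{L^2(0,T;V)}\le C\sqrt T.$$

For two inputs, testing the difference of the equations by $z_1-z_2$ gives

$$\|z_1-z_2\|_{C^0([0,T];H)}\le C\|\rho_1-\rho_2\|_{L^\infty(0,T;W)}\|z_2\|_{L^2(0,T;V)}\le C\sqrt T\,\|\tilde z_1-\tilde z_2\|_{C^0([0,T];H)}.$$

For small $T$, independent of $j$, the map $\tilde z\mapsto z$ therefore has a fixed point. It defines a weak solution for the data $\rho_0=\rho^{s_+}$ and $\mu_0=z_0/\sqrt{\rho_0}$, which satisfy (A2).

Take $j=+$ on $[0,t_1)$ and $j=-$ afterwards. Different values of $t_1\in(0,T)$ give different solutions. ∎

This completes the proof of Theorem 2.1.

**Remarks:** 3. With $j\equiv+$, Step 4 gives a continuous solution on a short interval. If $s_+$ is small, part (i) applies to its datum. Thus the breakdown can also occur at a positive time.

4. When (C) fails, a global theory must admit jumps and include a rule that selects them. We do not construct such a theory here.

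## 4 The Cahn–Hilliard limit

Let $F$ satisfy (A1), with $F''\ge0$ near $0$ and $1$, and put $f(r)=F(r)+cr$. The function $F'+(3-r)F''$ is bounded on $\{F''<0\}$, so (C) holds for all large $c$.

Fix $\rho_0\in W$, with $0<\rho_0<1$ on $\overline\Omega$, such that $m_0=-\Delta\rho_0+F'(\rho_0)\in V\cap L^\infty(\Omega)$. For large $c$, let $(\rho,\mu)$ be the global solution of (P) with $u=0$ and $\mu_0=c+m_0$. Set

$$\rho_c(t)=\rho(ct),\qquad m_c(t)=\mu(ct)-c.$$

**Theorem 4.1** *For every $T>0$, as $c\to\infty$, we have $\rho_c\to\rho_\infty$ in $C^0([0,T];H)$ and $m_c\to m_\infty$ weakly in $L^2(0,T;V)$. The limit is the unique finite-energy weak solution of the Cahn–Hilliard system*

$$\partial_t\rho_\infty=\Delta m_\infty,\qquad m_\infty=-\Delta\rho_\infty+F'(\rho_\infty),\qquad \rho_\infty(0)=\rho_0.$$

*Proof.* Here constants are independent of $c$. Solutions of (P) with $u=0$ satisfy

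$$\frac d{dt}\int_\Omega\Bigl(2\rho\mu-f(\rho)-\tfrac12|\nabla\rho|^2\Bigr)=0,\qquad (\rho\mu^2)_t=\mu\Delta\mu.$$

Integrate the second identity over $\Omega$, divide by $c$, and subtract the first. In the rescaled variables, this gives

$$\frac d{dt}\int_\Omega\Bigl(\tfrac12|\nabla\rho_c|^2+F(\rho_c)+\frac{\rho_cm_c^2}c\Bigr)+\|\nabla m_c\|_H^2=0.$$

Thus $\rho_c$ is bounded in $L^\infty(0,T;V)$ and $\nabla m_c$ is bounded in $L^2(Q)$. Moreover, $e_c=\rho_c(1+m_c/c)^2$ satisfies $\|e_c(t)-\rho_c(t)\|_1\le Cc^{-1/2}$. For $v\in C^1(\overline\Omega)$, the identity for $\rho\mu^2$ gives

$$\frac d{dt}\int_\Omega e_cv=-\int_\Omega\Bigl(1+\frac{m_c}c\Bigr)\nabla m_c\cdot\nabla v-\frac1c\int_\Omega|\nabla m_c|^2v.\tag{4.1}$$

Taking $v=1$ shows that the mean value $\langle\rho_c\rangle$ converges uniformly to $\langle\rho_0\rangle\in(0,1)$.

We now use a standard argument for singular potentials (cf. [13]). For large $c$,

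$$|F'(s)|\le C\,F'(s)\bigl(s-\langle\rho_c\rangle\bigr)+C'\qquad\text{for all }s\in(0,1).$$

Testing $-\Delta\rho_c+F'(\rho_c)=m_c$ by $\rho_c-\langle\rho_c\rangle$ therefore gives $\|F'(\rho_c)\|_1\le C(1+\|\nabla m_c\|_H)$. Since $\langle m_c\rangle=\langle F'(\rho_c)\rangle$, the functions $m_c$ are bounded in $L^2(0,T;V)$. Testing by $-\Delta\rho_c$ then bounds $\rho_c$ in $L^2(0,T;W)$ and $F'(\rho_c)$ in $L^2(Q)$.

From (4.1) we obtain

$$\Bigl|\int_\Omega(\rho_c(t)-\rho_c(s))v\Bigr|\le C\|v\|_{C^1(\overline\Omega)}\bigl(|t-s|^{1/2}+c^{-1/2}\bigr).$$

Together with the bound in $V$, the Arzelà–Ascoli argument gives a subsequence converging in $C^0([0,T];H)$ and a.e. in $Q$. We may assume that $m_c$ converges weakly. The bound on $F'(\rho_c)$ implies that $0<\rho_\infty<1$ a.e., and that $F'(\rho_c)\to F'(\rho_\infty)$ weakly in $L^2(Q)$.

Passing to the limit in (4.1) gives the Cahn–Hilliard system. Its solution is unique, by the usual estimate in $V^*$ [13]. Hence the whole family converges. ∎

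## 5 Optimal control without viscosity

In this section we assume (A1), (A2) and (C). Let $\beta_1,\beta_2\ge0$, $\rho_T\in H$, $\mu_T\in L^2(Q)$ and $0\le U\in L^\infty(Q)$. We pose the control problem of [8] for the original system.

**(CP)** Minimize

$$J(u)=\frac12\|\rho(T)-\rho_T\|_H^2+\frac{\beta_1}2\|\mu-\mu_T\|_{L^2(Q)}^2+\frac{\beta_2}2\|u\|_{L^2(Q)}^2$$

over $U_{ad}=\{u\in L^\infty(Q):0\le u\le U\}$, where $(\rho,\mu)$ solves (P).

Let $J_{\varepsilon,\delta}$ denote the same functional evaluated along the viscous solution. It has a minimizer by [8, Thm. 2.2].

**Theorem 5.1** *Problem* (CP) *has a solution. For $0<\varepsilon\le\varepsilon_0$ and $0<\delta\le1$, every minimizer $u_{\varepsilon,\delta}$ of $J_{\varepsilon,\delta}$ satisfies*

$$J(u_{\varepsilon,\delta})\le\min_{U_{ad}}J+C\sqrt{\varepsilon+\delta}.$$

*Every weak-star limit point of these controls, as $(\varepsilon,\delta)\to(0,0)$, solves* (CP).

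*Proof.* Let $u_n\to u$ weakly star in $U_{ad}$. By (2.2) and compactness, a subsequence of the states converges weakly in $H^1(0,T;W)\times X$ and strongly in $C^0(\overline Q)\times C^0([0,T];H)$. The limit solves (P) with source $u$. So $J$ is sequentially weakly star lower semicontinuous, and it attains its minimum.

By (2.4), we have $\sup_{U_{ad}}|J_{\varepsilon,\delta}-J|\le C\sqrt{\varepsilon+\delta}$. The other assertions follow. ∎

### 5.1 The adjoint system

Let $\bar u$ be optimal. From now on, $\rho,\mu,z,a,b$ refer to its state, and $L=L_{\rho(t)}$.

By (1.6), (C) and (2.2), the function $L(3-\rho)$ is bounded below by a positive constant. Testing against the first eigenfunction gives a uniform positive lower bound for the first eigenvalue of $L$. Thus $L^{-1}:H\to W$ is uniformly bounded. By duality, so is $L^{-1}:W^*\to H$.

The adjoint system is

$$-2\rho q_t-\rho_tq-\Delta q=p+\beta_1(\mu-\mu_T),\tag{5.1}$$
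$$-\Delta p+f''(\rho)p=\mu q_t-\mu_tq,\tag{5.2}$$
$$L_{\rho(T)}\bigl(2\rho(T)q(T)\bigr)=\rho(T)-\rho_T.\tag{5.3}$$

Equation (5.2) is understood in $W^*$. The two final conditions of the viscous adjoint system in [8] are replaced by the single elliptic problem (5.3).

**Proposition 5.2** *System* (5.1)–(5.3) *has a unique solution $(p,q)\in L^2(Q)\times X$.*

*Proof.* Put $\pi=\sqrt\rho\,q$ and $w=\Delta q+\beta_1(\mu-\mu_T)$. Since $\mu q_t-\mu_tq=(z\pi_t-z_t\pi)/\rho$, the system is equivalent to

$$-2\pi_t=a(w+p),\qquad Lp=-\frac{\mu w}{2\rho}-\frac{z_t\pi}\rho,\qquad 2\pi(T)=a(T)L_{\rho(T)}^{-1}(\rho(T)-\rho_T).\tag{5.4}$$

For $v\in W$, integration by parts gives $|\int\Delta q\,\mu v/\rho|\le C\|q\|_V\|v\|_W$. The second equation therefore defines $p$ as an affine function of $\pi\in V$, with

$$\|p\|_H\le C(1+\|z_t\|_H)\|\pi\|_V+C\|\mu-\mu_T\|_H.$$

Since $a\Delta q=\operatorname{div}(a^2\nabla\pi)+b\pi$ and $b$ is bounded, the first equation has the form treated in Lemma 2.3(ii), with time reversed. Its final value lies in $W$. The lemma gives a unique $\pi\in X$, and then $q\in X$ and $p\in L^2(Q)$. ∎

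### 5.2 The optimality system

**Theorem 5.3** *Let $\bar u$ solve* (CP), *and let $(p,q)$ solve* (5.1)–(5.3). *Then*

$$\int_Q(q+\beta_2\bar u)(v-\bar u)\ge0\qquad\text{for every }v\in U_{ad}.\tag{5.5}$$

*Proof.* **Step 1: Linearization.** Put $h=v-\bar u$. For $0<\lambda\le1$, let $(\rho^\lambda,\mu^\lambda,z^\lambda)$ be the state for $\bar u+\lambda h$, and set

$$(\xi^\lambda,\eta^\lambda,\zeta^\lambda)=\lambda^{-1}(\rho^\lambda-\rho,\ \mu^\lambda-\mu,\ z^\lambda-z).$$

By (2.3) and (2.10), $\xi^\lambda$ is bounded in $C^0([0,T];W)$, while $\eta^\lambda$ and $\zeta^\lambda$ are bounded in $L^2(0,T;V)$. Subtracting the state equations gives

$$2\zeta_t^\lambda+\frac{2a\,\xi^\lambda z_t^\lambda}{\sqrt{\rho^\lambda}+\sqrt\rho}=a(\Delta\eta^\lambda+h).$$

So $\zeta^\lambda$ is bounded in $H^1(0,T;V^*)$. Along a subsequence, it converges to some $\zeta$, weakly in $H^1(0,T;V^*)\cap L^2(0,T;V)$ and strongly in $L^2(Q)$.

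Taylor's formula for $Z$ gives $L\xi^\lambda=a\zeta^\lambda+O(\lambda)$ in $H$, uniformly in time. Hence $\xi^\lambda\to\xi$ strongly in $L^2(0,T;W)$, $\xi^\lambda(T)\to\xi(T)$ weakly in $W$, and $\eta^\lambda\to\eta$ weakly in $L^2(0,T;V)$, where

$$L\xi=a\zeta,\qquad \eta=a\zeta-\frac{\mu\xi}{2\rho}.\tag{5.6}$$

Since $z_t^\lambda\to z_t$ weakly in $L^2(Q)$, we obtain

$$2\zeta_t+\frac{\xi z_t}\rho=a(\Delta\eta+h)\quad\text{in }L^2(0,T;V^*).\tag{5.7}$$

The optimality of $\bar u$ gives

$$\int_\Omega(\rho(T)-\rho_T)\xi(T)+\beta_1\int_Q(\mu-\mu_T)\eta+\beta_2\int_Q\bar uh\ge0.\tag{5.8}$$

**Step 2: Duality.** Test (5.7) by $\pi$ and integrate by parts:

$$\int_Qqh=2\int_\Omega\zeta(T)\pi(T)+\int_Q\Bigl(-2\pi_t\zeta-\eta\Delta q+\frac{\xi z_t\pi}\rho\Bigr).$$

By (5.4) and (5.6), the first term on the right equals $\int_\Omega(\rho(T)-\rho_T)\xi(T)$. The same relations give

$$-2\int_\Omega\pi_t\zeta=\int_\Omega a\zeta w+\int_\Omega p\,L\xi=\int_\Omega\eta w-\int_\Omega\frac{\xi z_t\pi}\rho.$$

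The integral over $Q$ is therefore $\int_Q\eta(w-\Delta q)=\beta_1\int_Q(\mu-\mu_T)\eta$. Substitution in (5.8) proves (5.5). ∎

**Remark:** 5. If $\beta_2>0$, inequality (5.5) is equivalent to $\bar u=\min\{U,\max\{0,-q/\beta_2\}\}$ a.e. in $Q$. If $\beta_2=0$, it gives $\bar u=0$ on $\{q>0\}$ and $\bar u=U$ on $\{q<0\}$.

## References

[1] V. Agostiniani, R. Rossi, and G. Savaré, *Singularly perturbed gradient flows and evolution of critical points in infinite dimensions*, arXiv:2603.17458 (2026).

[2] A. Ambrosetti and G. Prodi, *On the inversion of some differentiable mappings with singularities between Banach spaces*, Ann. Mat. Pura Appl. **93** (1972), pp. 231–246.

[3] H. Brezis and L. Oswald, *Remarks on sublinear elliptic equations*, Nonlinear Anal. **10** (1986), pp. 55–64.

[4] D. Cioranescu and F. Murat, *A strange term coming from nowhere*, in "Topics in the Mathematical Modelling of Composite Materials", Birkhäuser, Boston, 1997, pp. 45–93.

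[5] P. Colli, G. Gilardi, P. Krejčí, and J. Sprekels, *A vanishing diffusion limit in a nonstandard system of phase field equations*, arXiv:1212.4054 (2012).

[6] P. Colli, G. Gilardi, P. Podio-Guidugli, and J. Sprekels, *Existence and uniqueness of a global-in-time solution to a phase segregation problem of the Allen–Cahn type*, Math. Models Methods Appl. Sci. **20** (2010), pp. 519–541.

[7] P. Colli, G. Gilardi, P. Podio-Guidugli, and J. Sprekels, *Well-posedness and long-time behavior for a nonstandard viscous Cahn–Hilliard system*, SIAM J. Appl. Math. **71** (2011), pp. 1849–1870.

[8] P. Colli, G. Gilardi, P. Podio-Guidugli, and J. Sprekels, *Distributed optimal control of a nonstandard system of phase field equations*, Contin. Mech. Thermodyn. **24** (2012), pp. 437–459; arXiv:1106.3668.

[9] P. Colli, G. Gilardi, P. Podio-Guidugli, and J. Sprekels, *An asymptotic analysis for a nonstandard Cahn–Hilliard system with viscosity*, Discrete Contin. Dyn. Syst. Ser. S **6** (2013), pp. 353–368.

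[10] P. Colli, G. Gilardi, P. Podio-Guidugli, and J. Sprekels, *Global existence and uniqueness for a singular/degenerate Cahn–Hilliard system with viscosity*, arXiv:1205.4979 (2012).

[11] P. Colli, G. Gilardi, and J. Sprekels, *Analysis and optimal boundary control of a nonstandard system of phase field equations*, arXiv:1201.5541 (2012).

[12] R. Denk, M. Hieber, and J. Prüss, *$\mathcal R$-boundedness, Fourier multipliers and problems of elliptic and parabolic type*, Mem. Amer. Math. Soc. **166** (2003), no. 788.

[13] N. Kenmochi, M. Niezgódka, and I. Pawłow, *Subdifferential operator approach to the Cahn–Hilliard equation with constraint*, J. Differential Equations **117** (1995), pp. 320–356.

[14] O. A. Ladyženskaja, V. A. Solonnikov, and N. N. Ural'ceva, *"Linear and Quasilinear Equations of Parabolic Type"*, American Mathematical Society, Providence, 1968.

[15] P. I. Plotnikov and V. N. Starovoitov, *The Stefan problem with surface tension as the limit of a phase field model*, Differential Equations **29** (1993), pp. 395–404.

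[16] P. Podio-Guidugli, *Models of phase segregation and diffusion of atomic species on a lattice*, Ric. Mat. **55** (2006), pp. 105–118.

[17] R. Rossi and G. Savaré, *Gradient flows of non convex functionals in Hilbert spaces and applications*, ESAIM Control Optim. Calc. Var. **12** (2006), pp. 564–614.

[18] R. Schätzle, *The quasistationary phase field equations with Neumann boundary conditions*, J. Differential Equations **162** (2000), pp. 473–503.
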